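\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\bdry}{\partial}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\bsum}{\mathbin{\natural}}
\DeclareMathOperator{\ks}{ks}
\DeclareMathOperator{\Hom}{Hom}

\title{On link traces with reducible boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lidman, Oliveira-Smith, and Zupan found two-component links $L_n$ in $S^3$ whose $0$--surgeries are connected sums of two homology $S^1\times S^2$'s but whose traces are not the corresponding smooth boundary connected sums. They asked whether these traces split topologically. We answer this affirmatively by showing that every simply connected topological $4$--manifold splits along any connected sum decomposition of its boundary, provided that the boundary is connected and has torsion-free homology. We also show that both pieces of the trace of $L_n$ have Kirby--Siebenmann invariant $n \bmod 2$, and that the trace splits smoothly after finitely many stabilizations, of which at least $8(n-2)/9$ are needed.
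\end{abstract}

\maketitle

\section{Introduction}

Surgery on a split link produces a connected sum, and the trace of that surgery is a boundary connected sum. Lidman--Oliveira-Smith--Zupan \cite{LOZ} show that this cannot be reversed smoothly. They construct links $L_n$, $n\geq 1$, whose $0$--surgeries are connected sums $Y_n\# Z_n$ of homology $S^1\times S^2$'s and whose traces have no corresponding smooth splitting. The first question of \cite{LOZ} asks whether the traces split topologically. We settle this question and measure the gap between the two categories with
\begin{itemize}
\item Theorem~\ref{thm:split}, which splits a simply connected topological $4$--manifold along any connected sum decomposition of a boundary with torsion-free homology,
\item Theorem~\ref{thm:LOZ}, which splits the trace of $L_n$ and finds the Kirby--Siebenmann invariants of the pieces, and
\item Theorem~\ref{thm:stable}, which shows that the number of stabilizations needed for a smooth splitting of this trace is finite and grows at least linearly with $n$.
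\end{itemize}
Corollary~\ref{cor:balls} restates the contrast in terms of $3$--balls that are locally flat but far from being smoothable. The topological results are applications of the classification theorems of Freedman \cite{Freedman} and Boyer \cite{Boyer86}, and the lower bound is an application of Furuta's theorem \cite{Furuta}.

All manifolds are compact, connected, and oriented. A $4$--manifold is only assumed to be topological unless we call it smooth, and its boundary is assumed to be connected or empty.

\subsection{Basics of traces and splittings}
The \emph{trace} $X_L$ of an integrally framed link $L\subset S^3$ is the smooth $4$--manifold obtained by attaching $2$--handles to $B^4$ along $L$. It is simply connected, $b_2(X_L)$ is the number of components of $L$, and $\bdry X_L$ is the result of surgery on $L$.

Suppose that $\bdry X=Y\# Z$. A \emph{splitting} of $X$ is a homeomorphism from $X$ to a boundary connected sum $X_1\bsum X_2$ in which $\bdry X_1$ is homeomorphic to $Y$ and $\bdry X_2$ is homeomorphic to $Z$. The splitting is \emph{smooth} if $X$, $X_1$, and $X_2$ are smooth and the homeomorphism is a diffeomorphism. A \emph{stabilization} of $X$ is a connected sum with $S^2\times S^2$.

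A \emph{null filling} of a closed $3$--manifold $Y$ is a simply connected $4$--manifold $N$ with $\bdry N=Y$ whose intersection form is zero. In this case $H_1(Y)$ is free of rank $b_2(N)$. For example, the trace of a $0$--framed knot is a null filling of its boundary. Any null filling of a homology $S^1\times S^2$ is homotopy equivalent to $S^2$. We write $\ks(X)\in\Z/2$ for the Kirby--Siebenmann invariant.

\subsection{Topological splittings}

\begin{theorem}\label{thm:split}
Let $X$ be a simply connected $4$--manifold with $\bdry X=Y_1\#\cdots\# Y_m$, and assume that $H_1(\bdry X)$ is torsion-free. Then there are null fillings $N_i$ of the $Y_i$ and a closed simply connected $4$--manifold $E$ such that the identity map of $Y_1\#\cdots\# Y_m$ extends to a homeomorphism
\[ X\longrightarrow (N_1\# E)\bsum N_2\bsum\cdots\bsum N_m .\]
If $b_2(X)=b_1(\bdry X)$, then $E$ may be taken to be $S^4$.
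\end{theorem}

\begin{proof}
Let $\overline Q_X$ be the unimodular form that $X$ carries modulo its radical; see Section~\ref{sec:forms}. If $\overline Q_X$ is even, let $\s$ be the spin structure that $X$ induces on its boundary. Otherwise let $\s$ be any spin structure on $\bdry X$. Write $\s=\s_1\#\cdots\#\s_m$. By Lemma~\ref{lem:null}, each $Y_i$ has a null filling $N_i$ that induces $\s_i$.

By Theorem~\ref{thm:freedman} there is a closed simply connected $E$ with intersection form $\overline Q_X$. If this form is odd, choose $E$ with $\ks(E)=\ks(X)+\sum_i\ks(N_i)$. Set $X'=(N_1\# E)\bsum N_2\bsum\cdots\bsum N_m$. Then $\overline Q_{X'}\cong\overline Q_X$. In the even case $X'$ induces $\s$ on its boundary, and in the odd case $\ks(X')=\ks(X)$. Lemma~\ref{lem:rigid} now supplies the homeomorphism. Finally, $\overline Q_X$ has rank $b_2(X)-b_1(\bdry X)$, and when this is zero we take $E=S^4$.
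\end{proof}

The links of \cite{LOZ} disprove a homological version of the generalized Property R conjecture. The topological counterpart of that statement for traces is true, for any number of components.

\begin{cor}\label{cor:traces}
Assume that integral surgery on an $m$--component link $L\subset S^3$ yields $Y_1\#\cdots\# Y_m$, where each $H_1(Y_i)\cong\Z$. Then $X_L$ is homeomorphic to $N_1\bsum\cdots\bsum N_m$, where $\bdry N_i=Y_i$ and each $N_i$ is homotopy equivalent to $S^2$.
\end{cor}

\begin{proof}
Here $b_2(X_L)=m=b_1(\bdry X_L)$, so the last sentence of Theorem~\ref{thm:split} applies.
\end{proof}

\begin{remark}
The hypothesis on torsion cannot simply be dropped. For coprime $p,q\geq2$, the $pq$--surgery on the $(p,q)$--torus knot is a connected sum of lens spaces of orders $p$ and $q$ \cite{Moser}. Its trace has $b_2=1$. One piece of a splitting would therefore be simply connected with $b_2=0$, and its boundary would be a homology sphere.
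\end{remark}

\subsection{The links of Lidman, Oliveira-Smith, and Zupan}
Let $(S^2;r_1,r_2,r_3)$ denote the Seifert fibered space obtained by $0$--surgery on an unknot together with $r_1$--, $r_2$--, and $r_3$--surgery on three of its meridians. From here on, for $n\geq1$, we set
\[
Y_n=\Bigl(S^2;\,-2,\ 8n-1,\ \tfrac{16n-2}{8n-3}\Bigr),\qquad
Z_n=\Bigl(S^2;\,-\tfrac{16n-2}{8n-3},\ -(8n-2),\ \tfrac{32n^2-12n+1}{16n^2-6n+1}\Bigr).
\]

\begin{theorem}[Lidman--Oliveira-Smith--Zupan {\cite[Section 3]{LOZ}}]\label{thm:links}
For each $n\geq1$ we have $H_1(Y_n)\cong H_1(Z_n)\cong\Z$, and there is a two-component link $L_n\subset S^3$ whose $0$--surgery is $Y_n\# Z_n$.
\end{theorem}

This is all that we use about $L_n$. Write $X_n$ for its $0$--framed trace. Since $b_2(X_n)=b_1(\bdry X_n)$, the intersection form of $X_n$ is zero.

Hedden--Kim--Mark--Park \cite{HKMP} show for odd $n$ that $Y_n$ is not $0$--surgery on a knot, and Johnson extends this to even $n$; see \cite[Section 2]{LOZ}. As observed in \cite{LOZ}, their work also shows that $X_n$ has no smooth splitting. The next theorem answers the question raised there.

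\begin{theorem}\label{thm:LOZ}
For every $n\geq1$, the trace $X_n$ is homeomorphic to $N\bsum N'$, where $\bdry N=Y_n$, $\bdry N'=Z_n$, and both $N$ and $N'$ are homotopy equivalent to $S^2$. In every splitting of $X_n$, both pieces have Kirby--Siebenmann invariant $n \bmod 2$.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:links} and Corollary~\ref{cor:traces}.

Now let $X_n\cong N\bsum N'$ be any splitting. Both pieces are simply connected by van Kampen's theorem. Their intersection forms are orthogonal summands of that of $X_n$ and so are zero. Hence $N$ is spin with signature zero. By Lemma~\ref{lem:plumbing}, both spin structures on $Y_n$ have Rokhlin invariant $n\bmod 2$, for either orientation. Equation~\eqref{eqn:ks} gives $\ks(N)\equiv n$. Since $X_n$ is smooth, $\ks(N)+\ks(N')=\ks(X_n)=0$.
\end{proof}

\subsection{Smooth splittings after stabilization}
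For closed $4$--manifolds, Kreck--L\"uck--Teichner \cite{KLT} show that decompositions which fail to exist may be recovered after stabilizing. The same happens here, but there is no bound on the number of stabilizations. Let $k_n$ be the least $k$ for which $X_n\# k(S^2\times S^2)$ has a smooth splitting.

\begin{theorem}\label{thm:stable}
The number $k_n$ is finite and satisfies
\[ k_n\ \geq\ \tfrac{8}{9}(n-2). \]
If $n$ is odd, then also $k_n\geq 8$. These lower bounds hold for every smooth structure on the manifolds $X_n\# k(S^2\times S^2)$.
\end{theorem}

Finiteness is a special case of Lemma~\ref{lem:finite}. The lower bounds are proved in Section~\ref{sec:spin}.

\begin{cor}\label{cor:balls}
For each $k\geq 0$ there are a smooth simply connected $4$--manifold $X$ with $b_2(X)=2$ and a $2$--sphere in $\bdry X$ which bounds a properly embedded locally flat $3$--ball in $X$, but which bounds no properly embedded smooth $3$--ball in $X\# k(S^2\times S^2)$, whatever smooth structure the latter is given.
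\end{cor}

\begin{proof}
Take $X=X_n$ with $8(n-2)>9k$, and take the summing sphere of $Y_n\# Z_n$. The homeomorphism of Theorem~\ref{thm:split} is the identity on the boundary, so it provides a locally flat ball. A smooth ball would separate the simply connected manifold $X\# k(S^2\times S^2)$. Cutting along it would give a smooth splitting, contrary to Theorem~\ref{thm:stable}.
\end{proof}

We do not determine $k_n$, and our proof of finiteness gives no upper bound.

\begin{question}
Is $k_n$ bounded above by a linear function of $n$?
\end{question}

\section{Notation and Conventions}

\subsection{Intersection forms}\label{sec:forms}
Homology has integer coefficients unless others are indicated. Let $X$ be a simply connected $4$--manifold with nonempty boundary. Then $H_2(X)$ is free, duality identifies $H_2(X,\bdry X)$ with $\Hom(H_2(X),\Z)$, and the sequence
\begin{equation}\label{eqn:exact}
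0\longrightarrow H_2(\bdry X)\xrightarrow{\ i\ } H_2(X)\xrightarrow{\ j\ } H_2(X,\bdry X)\xrightarrow{\ \bdry\ } H_1(\bdry X)\longrightarrow 0
\end{equation}
is exact. The map $j$ is the adjoint of the intersection form $Q_X$, so the radical of $Q_X$ is $i(H_2(\bdry X))$. We write $b^+$ and $b^-$ for the numbers of positive and negative eigenvalues of $Q_X$, and $\sigma=b^+-b^-$. Thus $b_2(X)=b^++b^-+b_1(\bdry X)$.

Suppose that $H_1(\bdry X)$ is torsion-free. Then the image of $j$ is a direct summand of $\Hom(H_2(X),\Z)$. It lies in the annihilator of the radical and has the same rank as this annihilator, so the two are equal. Consequently the form $\overline Q_X$ induced on $H_2(X)/i(H_2(\bdry X))$ is unimodular, and
\begin{equation}\label{eqn:decomp}
(H_2(X),Q_X)\cong (H_2(\bdry X),0)\oplus \overline Q_X .
\end{equation}
The zero form counts as even.

\subsection{Spin structures}
A simply connected $4$--manifold is spin exactly when its intersection form is even. Its spin structure is then unique and induces one on the boundary. Every closed spin $3$--manifold $(Y,\s)$ bounds a smooth simply connected spin $4$--manifold $W$ \cite{Kaplan}. If $H_1(Y)$ is torsion-free, then $\overline Q_W$ is even and unimodular, so $8$ divides $\sigma(W)$. By Rokhlin's theorem,
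\[ \mu(Y,\s)=\sigma(W)/8 \bmod 2 \]
does not depend on $W$. This is the \emph{Rokhlin invariant}.

The Kirby--Siebenmann invariant vanishes on smooth manifolds. It is additive under connected sum, boundary connected sum, and gluing along the boundary, and on closed spin manifolds it equals $\sigma/8 \bmod 2$ \cite[Section 10.2]{FQ}. Let $X$ be a simply connected spin $4$--manifold with boundary $(Y,\s)$, where $H_1(Y)$ is torsion-free. Applying these facts to $X\cup_Y -W$ gives
\begin{equation}\label{eqn:ks}
\ks(X)\equiv \sigma(X)/8+\mu(Y,\s) \pmod 2 .
\end{equation}

\subsection{Four theorems on $4$--manifolds}

\begin{theorem}[Freedman \cite{Freedman}; see also \cite{FQ}]\label{thm:freedman}
Every integral homology $3$--sphere bounds a contractible $4$--manifold. Every unimodular symmetric bilinear form over $\Z$ is the intersection form of a closed simply connected $4$--manifold, and if the form is odd then either value of the Kirby--Siebenmann invariant may be prescribed.
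\end{theorem}

Let $X$ and $X'$ be simply connected $4$--manifolds with nonempty boundary, and let $f\colon\bdry X\to\bdry X'$ be an orientation preserving homeomorphism. An isometry $\Lambda\colon H_2(X)\to H_2(X')$ has an adjoint $\Lambda^*\colon H_2(X',\bdry X')\to H_2(X,\bdry X)$. Using primes for the maps of \eqref{eqn:exact} belonging to $X'$, say that $\Lambda$ is \emph{compatible} with $f$ if
\[ \Lambda\circ i=i'\circ f_* \qquad\text{and}\qquad f_*\circ\bdry\circ\Lambda^*=\bdry' .\]

\begin{theorem}[Boyer {\cite[Theorem 0.7 and Proposition 0.8]{Boyer86}}]\label{thm:boyer}
Assume that $\ks(X)=\ks(X')$ and that some isometry is compatible with $f$. If the intersection forms are even, assume also that $X\cup_f -X'$ is spin. Then $f$ extends to a homeomorphism $X\to X'$.
\end{theorem}

\begin{theorem}[Gompf \cite{Gompf}]\label{thm:gompf}
Homeomorphic compact orientable smooth $4$--manifolds, possibly with boundary, become diffeomorphic after each is stabilized sufficiently many times.
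\end{theorem}

\begin{theorem}[Furuta \cite{Furuta}]\label{thm:furuta}
A closed smooth spin $4$--manifold with indefinite intersection form satisfies $b_2\geq\frac54|\sigma|+2$.
\end{theorem}

\section{On fillings of $3$--manifolds with torsion-free homology}

This section proves the existence and uniqueness statements used in Theorem~\ref{thm:split}. The first is a special case of Boyer's realization theorem \cite{Boyer93}, and it has a short direct proof.

\begin{lemma}\label{lem:null}
Let $(Y,\s)$ be a closed spin $3$--manifold with $H_1(Y)$ torsion-free. Then $Y$ has a null filling that induces $\s$.
\end{lemma}

\begin{proof}
Choose a link $K_1\cup\dots\cup K_b$ in $Y$ whose components represent a basis of $H_1(Y)$. Of any two framings of $K_r$ that differ by one twist, one allows $\s$ to extend over a $2$--handle attached along $K_r$. Attach $2$--handles to $Y\times[0,1]$ with such framings. This gives a spin cobordism $W$ from $(Y,\s)$ to a closed $3$--manifold $\Sigma$.

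We claim that $\Sigma$ is a homology sphere. By Poincar\'e duality there are closed oriented surfaces $F_r\subset Y$ with $F_r\cdot K_t=\delta_{rt}$. The part of $F_r$ in the exterior of the link shows that the meridian of $K_r$ is null-homologous in that exterior. The first homology of the exterior is therefore isomorphic to $H_1(Y)$, with the framing curves as a basis. Surgery kills these curves, which proves the claim.

By Theorem~\ref{thm:freedman}, $\Sigma$ bounds a contractible manifold $C$. Let $N=C\cup_\Sigma -W$, so that $\bdry N=Y$. Since $N$ is obtained from $C$ by attaching $b$ two-handles, it is simply connected with $b_2(N)=b$. The radical of $Q_N$ has rank $b_1(Y)=b$, and hence $Q_N=0$. The homology sphere $\Sigma$ has only one spin structure, so the spin structure of $W$ extends over $C$. Thus $N$ induces $\s$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $X$ and $X'$ be simply connected $4$--manifolds with nonempty boundary, and let $f\colon\bdry X\to\bdry X'$ be an orientation preserving homeomorphism. Assume that $H_1(\bdry X)$ is torsion-free and that $\overline Q_X\cong\overline Q_{X'}$. Assume further that either
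\begin{enumerate}
\item the forms are even and $f$ identifies the induced spin structures, or
\item the forms are odd and $\ks(X)=\ks(X')$.
\end{enumerate}
Then $f$ extends to a homeomorphism $X\to X'$.
\end{lemma}

\begin{proof}
Decompose both forms as in \eqref{eqn:decomp}. Let $\Lambda$ be the direct sum of $f_*\colon H_2(\bdry X)\to H_2(\bdry X')$ and an isometry $\overline Q_X\to\overline Q_{X'}$. Then $\Lambda$ is an isometry and $\Lambda\circ i=i'\circ f_*$.

To check the other compatibility condition, take $x\in H_2(X',\bdry X')$ and $y\in H_2(\bdry X)$. Write $\langle\,,\rangle$ for the evaluation pairing and a dot for intersection numbers in the boundary. For a sign $\epsilon$ that depends only on orientation conventions,
\[
(f_*\bdry\Lambda^*x)\cdot f_*y=(\bdry\Lambda^*x)\cdot y
=\epsilon\langle\Lambda^*x,\,iy\rangle
=\epsilon\langle x,\,\Lambda iy\rangle
=\epsilon\langle x,\,i'f_*y\rangle
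=(\bdry' x)\cdot f_*y .
\]
Because $H_1(\bdry X')$ is torsion-free, its elements are determined by their intersection numbers with $H_2(\bdry X')$. Hence $f_*\bdry\Lambda^*x=\bdry' x$, and $\Lambda$ is compatible with $f$.

In case (2), Theorem~\ref{thm:boyer} applies at once. In case (1), the spin structures of $X$ and $X'$ glue to one on $X\cup_f-X'$. Moreover $X$ and $X'$ have the same signature and the same spin boundary, so $\ks(X)=\ks(X')$ by \eqref{eqn:ks}. Again Theorem~\ref{thm:boyer} applies.
\end{proof}

In particular, a null filling is determined, up to homeomorphism fixing the boundary, by the spin structure it induces.

\begin{lemma}\label{lem:finite}
Let $X$ be a smooth null filling of $Y\# Z$. Then $X\# k(S^2\times S^2)$ has a smooth splitting for some $k$.
\end{lemma}

\begin{proof}
Let $\s_Y\#\s_Z$ be the spin structure induced by $X$. Choose smooth simply connected spin manifolds $W_1$ and $W_2$ with boundaries $(Y,\s_Y)$ and $(Z,\s_Z)$. The closed smooth manifold $(W_1\bsum W_2)\cup-X$ is spin, so $16$ divides $\sigma(W_1)+\sigma(W_2)$. After summing $W_1$ with suitably oriented $K3$ surfaces, we may assume that $\sigma(W_1)+\sigma(W_2)=0$.

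Now $\overline Q_{W_1\bsum W_2}$ is even and unimodular with signature zero. It is therefore a sum of $\ell$ hyperbolic planes for some $\ell\geq0$. By Lemma~\ref{lem:rigid}, the manifolds $X\#\ell(S^2\times S^2)$ and $W_1\bsum W_2$ are homeomorphic. By Theorem~\ref{thm:gompf}, for some $\ell'$ the manifold $X\#(\ell+\ell')(S^2\times S^2)$ is diffeomorphic to $\bigl(W_1\#\ell'(S^2\times S^2)\bigr)\bsum W_2$.
\end{proof}

\section{Spin fillings of $Y_n$}\label{sec:spin}

We bound the smooth spin fillings of $Y_n$ from below by gluing them to a fixed spin filling and applying Theorem~\ref{thm:furuta}. This use of Furuta's theorem is familiar from the work of Bohr--Lee \cite{BohrLee} and Aceto--Golla--Larson \cite{AGL}. We need one such filling for each of the two spin structures on $Y_n$.

\subsection{A spin filling for each spin structure}
The following construction is Kaplan's method of removing a characteristic sublink \cite{Kaplan}. For odd $n$, the resulting value of the Rokhlin invariant recovers the obstruction of \cite{HKMP}.

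\begin{lemma}\label{lem:plumbing}
For each spin structure $\s$ on $Y_n$ there is a smooth simply connected spin $4$--manifold $P_\s$ with boundary $(Y_n,\s)$ and
\[ b^+(P_\s)=2,\qquad b^-(P_\s)=8n+2,\qquad b_2(P_\s)=8n+5 .\]
In particular $\sigma(P_\s)=-8n$ and $\mu(Y_n,\s)\equiv n\pmod 2$.
\end{lemma}

\begin{proof}
We begin with the expansion, also used in \cite{LOZ},
\[ \frac{16n-2}{8n-3}=2-\cfrac{1}{(1-2n)-\cfrac14}\,. \]
It shows that $Y_n$ bounds the plumbing $P$ of disk bundles over spheres along a star-shaped tree. The tree has a central vertex $v$ and three arms $(a)$, $(b)$, and $(c_1,c_2,c_3)$, with $c_1$ adjacent to $v$. The weights are as follows.
\[
\begin{array}{c||c|c|c|c|c|c}
\text{Vertex} & v & a & b & c_1 & c_2 & c_3\\ \hline
\text{Weight} & 0 & -2 & 8n-1 & 2 & 1-2n & 4
\end{array}
\]

Diagonalize $Q_P$ over the rationals, working inward along the arms. The entries at $a$, $b$, $c_3$, $c_2$, and $c_1$ are
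\[ -2,\qquad 8n-1,\qquad 4,\qquad -\frac{8n-3}{4},\qquad \frac{16n-2}{8n-3}, \]
and the entry at $v$ is
\[ 0-\Bigl(-\frac12+\frac1{8n-1}+\frac{8n-3}{16n-2}\Bigr)=0 .\]
Thus $b^+(P)=3$, $b^-(P)=2$, and $b_2(P)=6$.

The spin structures $\s$ on $\bdry P$ correspond bijectively to the characteristic classes in $H_2(P;\Z/2)$. The correspondence sends $\s$ to the Poincar\'e dual of the relative Stiefel--Whitney class $w_2(P,\s)$, and $\s$ extends over the complement of any closed surface representing that dual class \cite[Section 5.7]{GS}. A class $\sum_u x_u\,u$ is characteristic exactly when the following equations hold modulo $2$. There is one for each of the vertices $v$, $a$, $b$, $c_1$, $c_2$, $c_3$, in that order.
\[
x_a+x_b+x_{c_1}=0,\quad x_v=0,\quad x_b+x_v=1,\quad x_v+x_{c_2}=0,\quad x_{c_1}+x_{c_2}+x_{c_3}=1,\quad x_{c_2}=0 .
\]
There are two solutions.
\[
\begin{array}{c||l}
\text{Characteristic class} & \text{Sum of the weights}\\ \hline
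a+b+c_3 & -2+(8n-1)+4=8n+1\\
b+c_1 & (8n-1)+2=8n+1
\end{array}
\]
In each solution no two of the vertices are adjacent, so the corresponding spheres in $P$ are disjoint. Tubing them together gives a smoothly embedded sphere $S$ with $S\cdot S=8n+1$ that is dual to $w_2(P,\s)$.

Blow up $8n$ points of $S$. In $\widetilde P=P\# 8n\,\overline{\CP}{}^2$, with exceptional classes $e_1,\dots,e_{8n}$, the proper transform $\widetilde S$ is a sphere in the class $[S]-\sum e_r$. It has self-intersection $+1$ and is dual to $w_2(\widetilde P,\s)$. A tubular neighborhood of $\widetilde S$ is a punctured $\CP^2$. Replacing this neighborhood by a ball gives a smooth simply connected manifold $P_\s$ with $\widetilde P=P_\s\#\CP^2$. The spin structure $\s$ extends over the complement of $\widetilde S$, and hence over $P_\s$. The blow-ups raise $b^-$ by $8n$ and the blow-down lowers $b^+$ by one, which gives the stated Betti numbers.
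\end{proof}

\subsection{Constraints on other spin fillings}

\begin{lemma}\label{lem:bound}
Let $W$ be a smooth simply connected spin $4$--manifold with $\bdry W=Y_n$. Then
\[ \sigma(W)\equiv 8n\pmod{16}\qquad\text{and}\qquad 9\,b^-(W)-b^+(W)\ \geq\ 8(n-2). \]
\end{lemma}

\begin{proof}
Let $\s$ be the spin structure that $W$ induces, and let $M=W\cup_{Y_n}-P_\s$. This is a closed, smooth, simply connected, spin $4$--manifold. Novikov additivity gives $\sigma(M)=\sigma(W)+8n$, and the congruence follows from Rokhlin's theorem.

By additivity of the Euler characteristic,
\[ b_2(M)=b_2(W)+b_2(P_\s)=\bigl(b^+(W)+b^-(W)+1\bigr)+(8n+5). \]
Combining this with the value of $\sigma(M)$, we find
\[ b^+(M)=b^+(W)+8n+3,\qquad b^-(M)=b^-(W)+3 .\]
In particular $Q_M$ is indefinite. Since $b_2(M)=2b^-(M)+\sigma(M)$, Theorem~\ref{thm:furuta} implies that $b^-(M)\geq\sigma(M)/8+1$. That is,
\[ b^-(W)+3\ \geq\ \frac{b^+(W)-b^-(W)}{8}+n+1 ,\]
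which rearranges to the stated inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stable}}

\begin{proof}
The trace $X_n$ is a smooth null filling of $Y_n\# Z_n$, so $k_n$ is finite by Lemma~\ref{lem:finite}.

Suppose that $X_n\# k(S^2\times S^2)$, with some smooth structure, has a smooth splitting $W_1\bsum W_2$. Then $W_1$ is simply connected. Its intersection form is an orthogonal summand of the form of $X_n\# k(S^2\times S^2)$, which is even and has $b^+=b^-=k$. Hence $W_1$ is spin, $b^+(W_1)\leq k$, and $b^-(W_1)\leq k$. These properties survive a reversal of orientation, so we may assume that $\bdry W_1=Y_n$ as oriented manifolds. Lemma~\ref{lem:bound} now gives
\[ 9k\ \geq\ 9\,b^-(W_1)\ \geq\ 8(n-2). \]
If $n$ is odd, the same lemma gives $\sigma(W_1)\equiv 8\pmod{16}$, and therefore $k\geq|\sigma(W_1)|\geq8$.
\end{proof}

\end{document}
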